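\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\newcommand{\f}{\mathfrak f}
\newcommand{\cA}{\mathcal A}
\newcommand{\hphi}{\hat\varphi}

\begin{document}
\title[Division algebras with an action of $U_q(\g)$]{Degrees of division algebras with an action of a quantized enveloping algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every simple Lie algebra $\g$ of rank at least two and all but finitely many $q$, we determine the degrees of the central division algebras on which $U_q(\g)$ acts nontrivially. For small quantum groups this answers a question of Cuadra and Etingof. The proof attaches a parabolic subalgebra of $\g$ to each action. We also show that $U_q(\g)$ has no nontrivial action on a Weyl algebra or on the enveloping algebra of a finite-dimensional Lie algebra.
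\end{abstract}

\maketitle

\section{Introduction}

Fix a complex simple Lie algebra $\g$ of rank $r\ge2$ and let $U=U_q(\g)$ be its quantized enveloping algebra in the form of De Concini and Kac. The Lie algebra $\g$ acts by derivations on many fields, for instance on the function fields of flag varieties. Quantization makes these fields noncommutative, and one may ask how much noncommutativity an action of $U$ requires. A natural measure is the \emph{degree}: a division algebra is \emph{central of degree $d$} if it has dimension $d^2$ over its center. An action always means a module algebra structure. It need not fix or even preserve the center.

Cuadra and Etingof asked which finite-dimensional Hopf algebras act inner faithfully on a central division algebra of a given degree \cite[Question 1.1]{CE}. Here inner faithful means that the action does not factor through a proper Hopf quotient. Our first main result, stated in full in Theorems \ref{thm:degrees} and \ref{thm:small}, settles this question for the small quantum groups $u_q(\g)$, apart from a few small orders of $q$.

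\smallskip
\noindent\textit{Let $q$ have odd order $\ell\ge13$, prime to $3$ in type $G_2$. Then $u_q(\g)$ acts nontrivially on a central division algebra of degree $d$ if and only if $\ell^m$ divides $d$, where $m$ is as follows.}
\begin{equation}\label{eq:m}
\begin{array}{c|cccccccc}
\g&A_r&B_r,C_r&D_r&E_6&E_7&E_8&F_4&G_2\\ \hline
m&\lfloor r/2\rfloor&r-1&r-2&8&12&28&7&2
\end{array}
\end{equation}
\textit{The same criterion holds for inner faithful actions, except that an explicit extra factor appears for $\mathfrak{sl}_n$ with $n$ even and $\gcd(n,\ell)>1$.}
\smallskip

For classical $\g$ it is enough that $\ell\ge7$, and for $\mathfrak{sl}_n$ that $\ell\ge5$. Theorem \ref{thm:degrees} also covers $U$ itself at roots of unity of even order.

Cuadra and Etingof answered their question for duals of group algebras. Etingof and Walton studied pointed Hopf algebras in the case $d=1$ and showed that $u_q(\g)$ does not act inner faithfully on a field \cite{EW1,EW2}. Etingof and Negron then proved that some degree does occur \cite{EN}. Their examples come from $U$ and from the quantized function algebra, both of PI degree $\ell^{(\dim\g-r)/2}$. In type $E_8$ this is $\ell^{120}$, while the true minimum is $\ell^{28}$. We know of no earlier lower bound other than $d>1$.

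The second main result, Theorem \ref{thm:none}, concerns algebras which admit no action at all.

\smallskip
\noindent\textit{If $q$ is not a root of unity, then every action of $U$ on a PI domain factors through a finite group. For all but finitely many $q$ the same holds for actions on Weyl algebras, on enveloping algebras of finite-dimensional Lie algebras, and on rings of differential operators on smooth irreducible affine varieties.}
\smallskip

For Weyl algebras and differential operators, the corresponding statement for finite-dimensional Hopf algebras is due to Cuadra, Etingof, and Walton \cite{CEW}. We use their idea of reduction to positive characteristic.

Both proofs begin with the observation of \cite{EW2,EN} that skew-primitive elements act by inner skew derivations. This produces a homomorphism from the positive part $U^+$ to the division algebra. We attach a Weyl group element $v$ to this homomorphism by adapting to roots of unity the highest weight arguments of Joseph \cite[Chapter 9]{Jo} and Gorelik \cite{Go}; see also \cite{DP}. Quantum minors below $v$ have nonzero images which commute up to powers of $q$. In \cite[Section 3.4]{HK} such minors are used to show that quotients of quantum Schubert cells are noncommutative, and here they bound the degree. The main step is Proposition \ref{prop:parabolic}: the negative half of $U$ forces $v$ to have the form $w_Sw_0$. This resembles the local structure theorem for actions of reductive groups \cite{BLV}. It shows that the big cells of quantum flag varieties already realize the smallest degrees.

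Section \ref{sec:actions} constructs the homomorphism and proves the second result. Section \ref{sec:degrees} proves the first. The calculations with weights and skew-symmetric matrices are in the appendix.

\section{Actions on central division algebras}\label{sec:actions}

\subsection{Quantized enveloping algebras and module algebras}

Let $\alpha_i$ and $\omega_i$, $i\in I$, be the simple roots and fundamental weights, numbered as in \cite{Bo}. They span the lattices $Q$ and $\Lambda$. The invariant form is normalized so that short roots have squared length $2$. We put $d_i=(\alpha_i,\alpha_i)/2$ and $a_{ij}=(\alpha_i,\alpha_j)/d_i$. The length of an element $w$ of the Weyl group $W$ is denoted by $|w|$, and $u\preceq w$ means $|w|=|u|+|u^{-1}w|$. For $S\subseteq I$ let $w_S$ be the longest element of the parabolic subgroup $W_S$. We set
\[ w_0=w_I,\qquad w^k=w_{I\setminus\{k\}}w_0\quad(k\in I). \]

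Let $\Bbbk$ be a field, $q\in\Bbbk^\times$, and $q_i=q^{d_i}$. We assume throughout that
\begin{equation}\label{eq:H}
q_i^{2n}\ne1\qquad\text{for all }i\in I\text{ and }1\le n\le N,
\end{equation}
where
\[
\begin{array}{c|ccccccc}
\g&A_r,D_r&B_r,C_r&E_6&E_7&E_8&F_4&G_2\\ \hline
N&3&5&4&6&12&8&7
\end{array}
\]
The number $N$ bounds the coefficients of all roots and coroots in terms of the simple ones. Moreover,
\begin{equation}\label{eq:aniso}
q^{(\alpha_i-\alpha_j,\alpha_i-\alpha_j)}\ne1\qquad\text{for }i\ne j.
\end{equation}
Indeed, this number is $q_i^4$ or $q_i^6$ if $d_i=d_j$. Otherwise it is $q^6$ or $q^{10}$ in types $B$, $C$, $F$, and $q^{14}$ in type $G_2$.

Let $U$ be the Hopf algebra with generators $E_i,F_i,K_i^{\pm1}$ of \cite[Chapter 4]{Ja}, with grouplike elements $K_\mu$, $\mu\in Q$. Let $U^{\ge0}$ be the Hopf subalgebra generated by the $E_i$ and $K_i^{\pm1}$. We replace $F_i$ by $G_i=F_iK_i$, so that
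\[ \Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad \Delta(G_i)=G_i\otimes1+K_i\otimes G_i. \]
Conjugation by $K_\mu$ multiplies $E_i$ by $q^{(\mu,\alpha_i)}$ and $G_i$ by $q^{-(\mu,\alpha_i)}$. The other defining relations are
\begin{equation}\label{eq:mixed}
G_jE_i-q^{(\alpha_i,\alpha_j)}E_iG_j=\delta_{ij}\kappa_i(1-K_i^2),\qquad \kappa_i=\frac{q_i^2}{q_i-q_i^{-1}},
\end{equation}
and $\sigma_{ij}(E)=\sigma_{ij}(G)=0$ for $i\neq j$. Here $\sigma_{ij}$ is the quantum Serre polynomial, of degree $\mu_{ij}=(1-a_{ij})\alpha_i+\alpha_j$. Before these relations are imposed, each of $h=\sigma_{ij}(E)$ and $h=\sigma_{ij}(G)$ satisfies
\begin{equation}\label{eq:prim}
\Delta(h)=h\otimes1+K_{\mu_{ij}}\otimes h,
\end{equation}
see \cite[4.10]{Ja}.

To distinguish elements from operators, we write $\f=\bigoplus_\nu\f_\nu$ for a copy of $U^+$, with generators $\theta_i$ of degree $\alpha_i$ and relations $\sigma_{ij}(\theta)=0$. For an automorphism $\sigma$, a \emph{$\sigma$-derivation} is a linear map $\partial$ with $\partial(ab)=\partial(a)b+\sigma(a)\partial(b)$. By \eqref{eq:prim} there is a $K_j$-derivation $\partial_j$ of $\f$ with $\partial_j(\theta_i)=\delta_{ij}\kappa_j$.

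An element $a$ of a module algebra \emph{has weight} $\lambda\in\Lambda$ if $K_\mu(a)=q^{(\mu,\lambda)}a$ for all $\mu\in Q$. An action of $U$ is \emph{trivial} if all $E_i$ and $G_i$ act by zero. It then factors through the group $Q/2Q$.

In a nontrivial action every $E_i$ is nonzero. Indeed, if $E_i$ acts by zero, then $K_i^2$ acts as the identity by \eqref{eq:mixed}. By \eqref{eq:H}, $E_j$ and $G_j$ then act by zero whenever $a_{ij}\ne0$, and the Dynkin diagram is connected.

A PI domain of PI degree $d$ has a central division algebra of fractions of degree $d$, and Hopf actions extend to it \cite[Theorem 2.2]{SV}. We may therefore pass freely from PI domains to central division algebras.

\subsection{Inner skew derivations}

For actions of generalized Taft algebras the next lemma is contained in \cite[Theorem 3.1]{EN}. We need it for automorphisms of any order and in any characteristic.

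\begin{lem}\label{lem:inner}
Let $D$ be a central division algebra whose center $Z$ contains $\Bbbk$. Let $\sigma$ be a $\Bbbk$-automorphism and $\partial$ a $\sigma$-derivation with $\sigma\partial=\zeta\partial\sigma$, where $\zeta\in\Bbbk\setminus\{0,1\}$. There is a unique $x\in D$ such that $\sigma(x)=\zeta x$ and $\partial(a)=xa-\sigma(a)x$ for all $a\in D$.
\end{lem}

\begin{proof}
Let $J=\{c\in D\mid ca=\sigma(a)c\text{ for all }a\}$. Taking $a=c$ shows that $\sigma$ fixes $J$ pointwise. For $z\in Z$ the equation $\partial(za)=\partial(az)$ reads
\[ (z-\sigma(z))\partial(a)=\partial(z)a-\sigma(a)\partial(z). \]
If $\sigma$ moves some $z$, then $\partial$ is inner. Otherwise $\partial(Z)\subseteq J$, so $\partial(z)=\sigma\partial(z)=\zeta\partial(z)$ and $\partial(Z)=0$. By the Skolem--Noether theorem, $\sigma$ is then conjugation by some $b$, and the $Z$-linear derivation $b^{-1}\partial$ is inner. So in both cases $\partial(a)=x'a-\sigma(a)x'$, with $x'$ unique modulo $J$.

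The element $\zeta^{-1}\sigma(x')$ also implements $\partial$. Hence $\sigma(x')=\zeta x'+c$ with $c\in J$, and $x=x'+c/(\zeta-1)$ is the only element of $x'+J$ with $\sigma(x)=\zeta x$.
\end{proof}

\begin{lem}\label{lem:formulas}
Let $Q$ act on an algebra $A$ by automorphisms $K_\mu$, let $x_i\in A$ have weight $\alpha_i$, and define operators
\begin{equation}\label{eq:inner}
E_i(a)=x_ia-K_i(a)x_i.
\end{equation}

(1) One has $\sigma_{ij}(E)(a)=\sigma_{ij}(x)a-K_{\mu_{ij}}(a)\sigma_{ij}(x)$.

(2) If $G_j$ is a $K_j$-derivation with $K_\mu G_j=q^{-(\mu,\alpha_j)}G_jK_\mu$ for all $\mu$, then
\[ \big(G_jE_i-q^{(\alpha_i,\alpha_j)}E_iG_j\big)(a)=G_j(x_i)a-K_iK_j(a)G_j(x_i). \]
\end{lem}

\begin{proof}
Consider the Hopf algebra defined like $U^{\ge0}$ but without the Serre relations. It maps to $A\rtimes Q$ by $\iota(E_i)=x_i$ and $\iota(K_\mu)=K_\mu$. Formula \eqref{eq:inner} is the adjoint action $h(a)=\iota(h_{(1)})a\,\iota(Sh_{(2)})$, so (1) follows from \eqref{eq:prim}. For (2), apply the Leibniz rule to \eqref{eq:inner}.
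\end{proof}

\begin{prop}\label{prop:moment}
Let $U^{\ge0}$ act on a central division algebra $D$.

(1) There is an algebra homomorphism $\varphi:\f\to D$ such that $x_i=\varphi(\theta_i)$ has weight $\alpha_i$ and \eqref{eq:inner} holds.

(2) Suppose that the action extends to $U$, and put $z_{ij}=G_j(x_i)-\delta_{ij}\kappa_j$. Then
\begin{equation}\label{eq:z}
z_{ij}a=K_iK_j(a)z_{ij}\qquad\text{for all }a\in D.
\end{equation}
For $j\in I$ and $f\in\f_\nu$ there are $f_i\in\f_{\nu-\alpha_i}$ with
\begin{equation}\label{eq:Gphi}
G_j(\varphi(f))=\varphi(\partial_jf)+\sum_{i\in I}z_{ij}\varphi(f_i).
\end{equation}
\end{prop}

\begin{proof}
(1) Lemma \ref{lem:inner} with $\zeta=q_i^2$ provides $x_i$. The element $q^{-(\mu,\alpha_i)}K_\mu(x_i)$ has the same two defining properties, so $x_i$ has weight $\alpha_i$. Let $s=\sigma_{ij}(x)$. Lemma \ref{lem:formulas}(1) with $a=s$ gives $s^2=q^{(\mu_{ij},\mu_{ij})}s^2$. Since $\mu_{ij}=s_i(\alpha_j-\alpha_i)$, we get $s=0$ from \eqref{eq:aniso}.

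(2) Equation \eqref{eq:z} follows by comparing Lemma \ref{lem:formulas}(2) with \eqref{eq:mixed}. For \eqref{eq:Gphi}, apply the Leibniz rule to a monomial in the $x_i$. The terms $\delta_{ij}\kappa_j$ add up to $\varphi(\partial_jf)$. In each remaining term, \eqref{eq:z} allows us to move $z_{ij}$ to the left at the cost of a power of $q$.
\end{proof}

\subsection{Algebras without nontrivial actions}

\begin{lem}\label{lem:weak}
If $U$ acts nontrivially on a PI domain of PI degree $d$, then $q_i^d=1$ for some $i$.
\end{lem}

\begin{proof}
Choose $i,j$ with $a_{ij}=-1$. The elements $x_i,x_j$ of Proposition \ref{prop:moment} are nonzero. If $T$ denotes conjugation by $x_i$, then the Serre relation says $(T-q_i)(T-q_i^{-1})x_j=0$. Hence $x_ibx_i^{-1}=q_i^{\pm1}b$ for some $b\ne0$. Take reduced norms.
\end{proof}

Say that a $\C$-algebra $A$ \emph{has good reductions} if $A=A_0\otimes_{L_0}\C$, where $L_0\subset\C$ is a finitely generated subring and $A_0$ is a finitely generated $L_0$-algebra with the following properties. It is free as an $L_0$-module, and for each homomorphism from $L_0$ to a finite field $\F$, the algebra $A_0\otimes_{L_0}\F$ is a PI domain whose PI degree is a power of $\operatorname{char}\F$. This is a variant of a notion in \cite{EW3}. Examples are the enveloping algebras of finite-dimensional Lie algebras \cite{Za} and the rings of differential operators on smooth irreducible affine varieties \cite[Section 2]{BMR}, in particular the Weyl algebras.

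\begin{thm}\label{thm:none}
Let $\g$ be simple of rank at least two and assume \eqref{eq:H}.

(1) If $q$ is not a root of unity, then every action of $U$ on a PI domain is trivial.

(2) If $\Bbbk=\C$, then every action of $U$ on an algebra with good reductions is trivial.
\end{thm}

\begin{proof}
Part (1) follows from Lemma \ref{lem:weak}. For (2), suppose the action is nontrivial. Fix an $L_0$-basis and a finite generating set of $A_0$. Let $L\subset\C$ be generated by $L_0$, by $q^{\pm1}$, by the $(q_i^{2n}-1)^{-1}$ for $1\le n\le N$, and by the nonzero coordinates of $E_i(a)$, $G_i(a)$, $K_i^{\pm1}(a)$ for all generators $a$, together with their inverses. The Leibniz rule shows that these operators preserve $A_0\otimes L$.

Let $\F$ be the quotient of $L$ by a maximal ideal. It is a finite field, say of characteristic $p$, in which \eqref{eq:H} still holds. We obtain a nontrivial action on $A_0\otimes\F$. Lemma \ref{lem:weak} gives $q_i^{p^e}=1$ in $\F$ for some $e\ge0$. Thus $q_i=1$ in $\F$, a contradiction.
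\end{proof}

\section{The possible degrees}\label{sec:degrees}

From now on $q\in\C$ is a root of unity of order $\ell$ satisfying \eqref{eq:H}.

Let $M$ be a skew-symmetric integer matrix with skew normal form invariants $e_1\mid e_2\mid\dots\mid e_s$, so that its rank is $2s$. Put
\[ \deg M=\prod_{a=1}^s\frac{\ell}{\gcd(\ell,e_a)}. \]
For a reduced expression $w=s_{i_1}\cdots s_{i_n}$ let $\beta_a=s_{i_1}\cdots s_{i_{a-1}}\alpha_{i_a}$, and let $M_w$ be the skew-symmetric matrix with entries $(\beta_a,\beta_b)$ for $a<b$. The root vectors belonging to $\beta_1,\dots,\beta_n$ generate the quantum Schubert cell $U^+[w]$. This is a domain of PI degree $\deg M_w$ \cite[Corollary 3.1 and \S3.2]{DKP2}.

\begin{lem}\label{lem:torus}
If a central division algebra $D$ of degree $d$ contains nonzero elements $X_a$ with $X_aX_b=q^{M_{ab}}X_bX_a$, then $\deg M$ divides $d$.
\end{lem}

\begin{proof}
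Splitting $D$ gives a $d$-dimensional representation of the quantum torus of $M$ over an algebraically closed field. By the skew normal form, this torus is a tensor product of a Laurent polynomial ring and of two-dimensional quantum tori with parameters $q^{e_a}$. So each of its simple modules has dimension $\deg M$.
\end{proof}

\subsection{Extremal vectors}

We use a standard model of quantum minors, which is easy to specialize. Let $R=\bigoplus_{\lambda\in\Lambda}\f e^\lambda$ be the algebra with
\[ e^\lambda e^\mu=e^{\lambda+\mu},\qquad e^\lambda\theta_i=q^{-(\lambda,\alpha_i)}\theta_ie^\lambda. \]
Give $\theta_i$ the weight $\alpha_i$ and $e^\lambda$ the weight $-\lambda$.

\begin{lem}\label{lem:R}
The formulas $E_i(a)=\theta_ia-K_i(a)\theta_i$ and $G_i(fe^\lambda)=\partial_i(f)e^\lambda$ define an action of $U$ on $R$.
\end{lem}

\begin{proof}
Both operators are $K_i$-derivations and have the required commutation relations with the $K_\mu$. Lemma \ref{lem:formulas} gives \eqref{eq:mixed} and $\sigma_{ij}(E)=0$. By \eqref{eq:prim}, the operator $\sigma_{ij}(G)$ is a skew derivation. It kills the generators $\theta_k$ and $e^\lambda$ for degree reasons, so it is zero.
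\end{proof}

These constructions also work over $\C(t)$ with an indeterminate $t$ in place of $q$. We write $U_t$, $\f_t$, $R_t$ for the results and put $t_i=t^{d_i}$. Let $\cA$ be the localization of $\C[t]$ at the prime ideal $(t-q)$. The given generators generate $\cA$-subalgebras $U_\cA$, $U^+_\cA$, $\f_\cA$, and $R_\cA$, and $U_\cA$ preserves $R_\cA$. We use the integral PBW theorem \cite[\S\S2.1--2.2]{DKP2} in the following form. Lusztig's automorphisms $T_i$, for which we take the conventions of \cite[Chapter 8]{Ja}, preserve $U_\cA$. The ordered monomials in the root vectors are an $\cA$-basis of $U^+_\cA\cong\f_\cA$, and $\f_\cA/(t-q)=\f$.

In $R_t$ one has
\begin{equation}\label{eq:Ee}
E_i(\theta_i^se^\lambda)=\big(1-t_i^{2s}t^{-2(\lambda,\alpha_i)}\big)\theta_i^{s+1}e^\lambda.
\end{equation}
So $e^{\omega_k}$ is killed by $G_i$ and $E_i^{1+\delta_{ik}}$ for all $i$. Hence $V_k=U_te^{\omega_k}$ is the finite-dimensional simple module of lowest weight $-\omega_k$. For $w\in W$, its weight space of weight $-w\omega_k$ meets $R_\cA$ in a free $\cA$-module of rank one. Choose a generator
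\[ c_{w,k}=\Delta_{w,k}e^{\omega_k}, \]
where $\Delta_{w,k}\in\f_\cA$ has degree $\omega_k-w\omega_k$. The next relation is well known, see \cite[Section 10]{BZ}. We prove it in our conventions.

\begin{lem}\label{lem:minors}
If $u\preceq w$, then for all $h,k\in I$
\[ \Delta_{w,k}\Delta_{u,h}=t^{(\omega_k+w\omega_k,\ \omega_h-u\omega_h)}\Delta_{u,h}\Delta_{w,k}. \]
\end{lem}

\begin{proof}
Let $a\in V_h$ and $b\in V_k$ be killed by $G_i$, with $K_i(a)=t_i^{-n}a$ and $K_i(b)=t_i^{-n'}b$. The divided powers satisfy
\[ \Delta(E_i^{(p)})=\sum_st_i^{s(p-s)}E_i^{(p-s)}K_i^s\otimes E_i^{(s)}. \]
For $p=n+n'$ only the term $s=n'$ survives on $a\otimes b$. Thus
\[ E_i^{(n+n')}(ab)=E_i^{(n)}(a)E_i^{(n')}(b), \]
and likewise for $ba$.

Write $w=uu'$ and $C=-(\omega_h,\omega_k-u'\omega_k)$. By the definition of $R_t$ we have $e^{\omega_h}c_{u',k}=t^Cc_{u',k}e^{\omega_h}$. Apply the preceding identity for the letters $s_i$ of a reduced expression of $u$, from right to left. At every step both factors are extremal vectors killed by $G_i$, because $|uu'|=|u|+|u'|$. We obtain $c_{u,h}c_{w,k}=t^Cc_{w,k}c_{u,h}$. Moving $e^{\omega_h}$ and $e^{\omega_k}$ to the right gives the claim.
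\end{proof}

\subsection{The Weyl group element of a homomorphism}

Let $\varphi:\f\to D$ be an algebra homomorphism to a division algebra, and put $x_i=\varphi(\theta_i)$. Define an additive map $\hphi:R_\cA\to D$ by $\hphi(fe^\lambda)=\varphi(f|_{t=q})$, and set
\[ \delta_{w,k}=\hphi(c_{w,k}). \]
If $a\in\f_\cA e^\lambda$ has weight $-\mu$, then
\begin{equation}\label{eq:hphi}
\hphi(E_ia)=x_i\hphi(a)-q^{-(\lambda+\mu,\alpha_i)}\hphi(a)x_i.
\end{equation}
For such $a$, therefore, $\hphi(a)=0$ implies $\hphi(U^+_\cA a)=0$.

\begin{prop}\label{prop:v}
There is $v\in W$ with the following properties.

(1) For all $j,k$ one has $\hphi(E_jc_{v,k})=0$, and
\[ \delta_{v,k}\,b=q^{(\omega_k+v\omega_k,\nu)}b\,\delta_{v,k}\qquad\text{for }b\in\varphi(\f_\nu). \]

(2) $\delta_{u,k}\ne0$ for all $u\preceq v$ and all $k$.

(3) If $x_k\ne0$, then $s_k$ occurs in every reduced expression of $v$.
\end{prop}

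\begin{proof}
For each $k$ choose a weight vector $a_k\in V_k\cap R_\cA$ with $\delta_k:=\hphi(a_k)\ne0$ whose weight $-\mu_k$ is maximal in the dominance order. This is possible since $\hphi(e^{\omega_k})=1$. Then $\hphi(E_ja_k)=0$ for all $j$. By \eqref{eq:hphi},
\[ \delta_kb=q^{(\omega_k+\mu_k,\nu)}b\,\delta_k\qquad\text{for }b\in\varphi(\f_\nu). \]
Take $b=\delta_h$, which lies in $\varphi(\f_{\omega_h-\mu_h})$, and then exchange $h$ and $k$. As $\delta_h\delta_k\neq0$, the two relations give
\[ q^{2((\omega_h,\omega_k)-(\mu_h,\mu_k))}=1\qquad\text{for all }h,k. \]
By Lemma \ref{lem:weights} there is $v\in W$ with $\mu_k=v\omega_k$ for all $k$. So $a_k$ is an $\cA$-multiple of $c_{v,k}$, and the factor is a unit because $\delta_k\ne0$. This proves (1), and (2) for $u=v$.

For (2) we use descending induction. Let $u\prec us_k\preceq v$ and assume the claim for $us_k$. If $h\ne k$, then $c_{u,h}$ and $c_{us_k,h}$ differ by a unit. By their weights,
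\[ T_u(E_k)c_{u,k}=g\,c_{us_k,k},\qquad T_u(F_k)c_{us_k,k}=g'c_{u,k} \]
for some $g,g'\in\cA$. Applying Lusztig's operator $T_u$ on $V_k$ to $F_kE_ke^{\omega_k}=e^{\omega_k}$ gives $gg'=1$. Since $T_u(E_k)\in U^+_\cA$, the vanishing of $\delta_{u,k}$ would imply that of $\delta_{us_k,k}$.

For (3), suppose that $s_k$ does not occur in $v$. Then $v\omega_k=\omega_k$ and $\delta_{v,k}$ is a nonzero scalar. By (1) we have $x_k=q_k^2x_k$, so $x_k=0$.
\end{proof}

\begin{cor}\label{cor:torus}
Let $w\preceq v$. Then $D$ contains nonzero elements $X_1,\dots,X_{|w|}$ with $X_aX_b=q^{(\beta_a,\beta_b)}X_bX_a$ for $a<b$. Each $X_a$ is a quotient of images of homogeneous elements of $\f$ whose degrees differ by $\beta_a$. If $D$ is central of degree $d$, then $\deg M_w$ divides $d$.
\end{cor}

\begin{proof}
Put $u_a=s_{i_1}\cdots s_{i_a}$ and $X_a=\delta_{u_a,i_a}\delta_{u_{a-1},i_a}^{-1}$. The difference of the degrees is $u_{a-1}\omega_{i_a}-u_a\omega_{i_a}=\beta_a$. If $u_a\preceq u\preceq v$, then by Lemma \ref{lem:minors} conjugation by $\delta_{u,k}$ multiplies $X_a$ by $q^{(\omega_k+u\omega_k,\beta_a)}$. Hence $X_bX_aX_b^{-1}=q^{-(\beta_b,\beta_a)}X_a$ for $a<b$. The last claim follows from Lemma \ref{lem:torus}.
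\end{proof}

\subsection{The parabolic subalgebra of an action}

So far only the positive half of $U$ has acted on $D$. The operators $G_j$ restrict $v$ severely.

\begin{prop}\label{prop:parabolic}
Let $U$ act nontrivially on a central division algebra $D$. Let $\varphi$ and $v$ be as in Propositions \ref{prop:moment} and \ref{prop:v}.

(1) One has $v=w_Sw_0$ for a proper subset $S\subset I$, and $w^k\preceq v$ for every $k\notin S$.

(2) If $y\in D\setminus\{0\}$ has weight $\lambda$ and is killed by all $E_i$, then $q^{2(\lambda,\alpha_j)}=1$ for all $j\in S$.
\end{prop}

\begin{proof}
(1) Let $S=\{j\mid v^{-1}\alpha_j>0\}$. Fix $j\in S$ and put $\beta=v^{-1}\alpha_j$. We claim that $\beta$ is simple.

Choose $k$ with $n=\langle\omega_k,\beta^\vee\rangle>0$, and put $\nu=\omega_k-v\omega_k$. Since $\beta>0$, the vector $c_{v,k}$ is killed by $G_j$. Hence \eqref{eq:mixed} gives
\[ G_jE_jc_{v,k}=\kappa_j(1-t_j^{-2n})c_{v,k}. \]
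The scalar is a unit of $\cA$ because $n\le N$. Let $f\in\f_{\nu+\alpha_j}$ be the specialization of the coefficient of $e^{\omega_k}$ in $E_jc_{v,k}$. Then $\varphi(f)=0$ by Proposition \ref{prop:v}(1), whereas $\varphi(\partial_jf)$ is a nonzero multiple of $\delta_{v,k}$. By \eqref{eq:Gphi},
\begin{equation}\label{eq:key}
\delta_{v,k}=\sum_{i\in I}z_{ij}\varphi(f_i)\qquad\text{for some }f_i\in\f_{\nu+\alpha_j-\alpha_i}.
\end{equation}

Conjugate this equation by $\delta_{v,h}$. The left side is multiplied by $q^{(\omega_h+v\omega_h,\nu)}$. By \eqref{eq:z}, the element $z_{ij}$ is multiplied by $q^{-(\alpha_i+\alpha_j,\omega_h-v\omega_h)}$. So the eigenvalue on the $i$-th summand differs from the eigenvalue on the left side by $q$ to the power
\[ (\omega_h+v\omega_h,\alpha_j-\alpha_i)-(\alpha_i+\alpha_j,\omega_h-v\omega_h)=2(\omega_h,\beta-\alpha_i). \]
Simultaneous eigenvectors with different eigenvalues are linearly independent. Hence there is an $i$ with $q^{2(\omega_h,\beta-\alpha_i)}=1$ for all $h$. The coefficients of $\beta-\alpha_i$ have absolute value at most $N$, so $\beta=\alpha_i$ by \eqref{eq:H}.

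Now Lemma \ref{lem:wS} gives $v=w_Sw_0$. Proposition \ref{prop:v}(3) shows that $v\ne1$, so $S\ne I$. The positive roots made negative by $v^{-1}$ are those outside the span of $\{\alpha_j\mid j\in S\}$. For $k\notin S$ they include those made negative by $(w^k)^{-1}$, which means that $w^k\preceq v$.

(2) By \eqref{eq:inner}, the map $b\mapsto y^{-1}by$ multiplies $\varphi(\f_\gamma)$ by $q^{(\lambda,\gamma)}$. By \eqref{eq:z}, it multiplies $z_{ij}$ by $q^{(\lambda,\alpha_i+\alpha_j)}$. So it multiplies the two sides of \eqref{eq:key} by $q^{(\lambda,\nu)}$ and $q^{(\lambda,\nu+2\alpha_j)}$.
\end{proof}

\subsection{Classification of degrees}

The matching examples are the quantized nilradicals of maximal parabolic subalgebras, that is, the big cells of the corresponding quantum flag varieties. These module algebras are familiar. We check that they specialize to $t=q$.

\begin{lem}\label{lem:B}
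For each $k\in I$ there is a $U$-stable subalgebra $B_k\subseteq\f\subset R$ which contains $\theta_k$ and is isomorphic to $U^+[w^k]$. The action on $B_k$ is nontrivial.
\end{lem}

\begin{proof}
Let $S=I\setminus\{k\}$. Let $r_j$ be the operator on $\f_t$ with $r_j(\theta_i)=\delta_{ij}$ and $r_j(ab)=a\,r_j(b)+r_j(a)K_j(b)$. The subalgebra $B=\bigcap_{j\in S}\ker r_j$ contains $\theta_k$. It is stable under the $\partial_i$, since these commute with the $r_j$. It is also stable under the $E_i$, because $r_j(a)=0$ implies
\[ r_j\big(\theta_ia-K_i(a)\theta_i\big)=\delta_{ij}\big(K_j(a)-K_i(a)\big)=0. \]

Identify $\f_t$ with $U_t^+$ and put $B'=T_{w_S}(U_t^+[w^k])$. The factorization $w_0=w_Sw^k$ is reduced, so $U_t^+=B'\otimes U_t^+[w_S]$. For $j\in S$ we have $B'\subseteq U_t^+\cap T_j(U_t^+)=\ker r_j$ by \cite[8.26]{Ja}. Thus $r_j$ acts only on the second tensor factor. That factor is generated by the $\theta_j$, $j\in S$, and the common kernel of the $r_j$ in it consists of the scalars. Hence $B=B'$.

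It follows that $B\cap\f_\cA$ is the $\cA$-span of the PBW monomials in $B'$. Its image $B_k$ in $\f$ is $U$-stable and isomorphic to $U^+[w^k]$. Finally, $G_k(\theta_k)\ne0$.
\end{proof}

Call $\ell$ \emph{admissible} if it is odd, greater than $N$, and prime to $3$ in type $G_2$. This implies \eqref{eq:H}.

\begin{thm}\label{thm:degrees}
Let $q$ be a root of unity of order $\ell$ satisfying \eqref{eq:H}. For a positive integer $d$ the following are equivalent.

(1) $U$ acts nontrivially on a central division algebra of degree $d$.

(2) The PI degree $\deg M_{w^k}$ of $U^+[w^k]$ divides $d$ for some $k\in I$.

\noindent If $\ell$ is admissible, these conditions hold if and only if $\ell^m$ divides $d$, with $m$ as in \eqref{eq:m}.
\end{thm}

\begin{proof}
Proposition \ref{prop:parabolic}(1) and Corollary \ref{cor:torus} show that (1) implies (2). Conversely, let $d=e\deg M_{w^k}$. As in \cite[Lemma 2.6]{CE}, take the tensor product of $B_k$ with a quantum plane at a primitive $e$-th root of unity, on which $U$ acts through the counit. This is a domain of PI degree $d$ with a nontrivial action. The last assertion is Lemma \ref{lem:min}.
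\end{proof}

\subsection{Inner faithful actions of small quantum groups}

Let $\ell$ be admissible. The elements $K_i^{\pm\ell}$ and the $\ell$-th powers of all positive and negative root vectors generate a central Hopf subalgebra $Z_0$ of $U$. The $K_i^{\pm\ell}$ and the positive powers alone also generate a Hopf subalgebra \cite{DKP1}. The small quantum group $u_q(\g)$ is the quotient of $U$ by the ideal generated by the augmentation ideal of $Z_0$. Its group of grouplike elements is $\Gamma=Q/\ell Q$.

The action on $R$ factors through $u_q(\g)$. Indeed, $U^{\ge0}$ acts by the adjoint action inside $R\rtimes Q$, where the $K_i^{\pm\ell}$ and the $\ell$-th powers of positive root vectors are central. So these elements act through the counit. The $\ell$-th powers of negative root vectors kill $\theta_i$ and $e^\lambda$ for degree reasons. The subalgebra of $Z_0$-invariants therefore contains the generators of $R$.

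If $\g=\mathfrak{sl}_n$ with $n$ even, let $\ell_0$ be the largest divisor of $\ell$ all of whose prime factors divide $n$. In all other cases put $\ell_0=1$.

\begin{thm}\label{thm:small}
Let $\ell$ be admissible. Then $u_q(\g)$ has a nontrivial action on some central division algebra of degree $d$ if and only if $\ell^m\mid d$. It has an inner faithful action on some central division algebra of degree $d$ if and only if $\ell_0\ell^m\mid d$.
\end{thm}

\begin{proof}
The first statement follows from Theorem \ref{thm:degrees}, since the actions on the $B_k$ factor through $u_q(\g)$.

The nontrivial skew-primitive elements $E_i$ and $G_i$ have different eigenvalues under conjugation by $K_i$. So by \cite[Lemma 2.6]{EN}, a nontrivial action is inner faithful exactly when $\Gamma$ acts faithfully. In a nontrivial action the kernel of $\Gamma$ lies in
\[ C=\{\mu\in\Gamma\mid(\mu,Q)\subseteq\ell\Z\}. \]
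If $C$ is trivial, then $\ell_0=1$ and we are done. Otherwise $\g$ is $\mathfrak{sl}_n$ or of type $E_6$. The character group $\Lambda/(Q+\ell\Lambda)$ of $C$ is then cyclic, generated by $\omega_1$. For $\mathfrak{sl}_n$ it has order $\gcd(n,\ell)$.

\emph{Existence.} Let $a>0$ be prime to $|C|$. By \eqref{eq:Ee}, the Ore extension $B(a)=B_1[e^{a\omega_1}]\subset R$ is $U$-stable, and $\Gamma$ acts faithfully on it. By \cite[Theorem 1.6]{DKP2}, its PI degree is that of the associated quantum affine space. Every root occurring in $B_1$ contains $\alpha_1$ exactly once. So this degree is $\deg M(a)$, where the skew-symmetric matrix $M(a)$ is obtained by bordering $M_{w^1}$ with a last column of entries $a$.

For $E_6$ and for odd $n$, the matrix $M(1)$ has size $2m+1$. Hence $\deg M(1)$ divides $\ell^m$. For even $n$ we have $m=n/2-1$, and all entries of $M_{w^1}$ above the diagonal equal $1$. Then $M(a)$ has Pfaffian $a$, and its leading block of size $n-2$ has Pfaffian $1$. Therefore
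\begin{equation}\label{eq:Ma}
\deg M(a)=\ell^m\cdot\ell/\gcd(\ell,a).
\end{equation}
The choice $a=\ell/\ell_0$ gives $\ell_0\ell^m$. Multiples of these degrees are obtained as in Theorem \ref{thm:degrees}.

\emph{Necessity.} It remains to consider $\ell_0>1$, so that $n\ge6$ is even. Let $D$ have degree $d$ and an inner faithful action, and let $v=w_Sw_0$.

If some $k$ with $2\le k\le n-2$ is not in $S$, then $M_{w^k}$ has rank at least $2(n-3)\ge n$ modulo every odd prime, by \eqref{eq:typeA}. If $S=I\setminus\{1,n-1\}$, then $v$ is a reflection of length $2n-3$, and these ranks for $M_v$ equal $2n-4\ge n$ by Lemma \ref{lem:rank}. In both cases $\ell^{m+1}\mid d$ by Corollary \ref{cor:torus}.

By symmetry we may now assume that $v=w^1$. The characters of $C$ occurring in $D$ form a group, and $C$ acts faithfully, so a faithful character occurs. Its isotypic component is stable under $u_q(\g)$. Since the $E_i$ generate a nilpotent algebra of operators, this component contains an element $y\ne0$ of some weight $\lambda$ which is killed by all $E_i$. By Proposition \ref{prop:parabolic}(2) we can take $\lambda=a\omega_1$, and $a$ is prime to $\gcd(n,\ell)$. The elements $X_1,\dots,X_{n-1}$ of Corollary \ref{cor:torus} satisfy $X_by=q^ayX_b$. So $\deg M(a)$ divides $d$ by Lemma \ref{lem:torus}. By \eqref{eq:Ma}, it is a multiple of $\ell_0\ell^m$.
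\end{proof}

For the Borel part only Proposition \ref{prop:v}(3) restricts $v$, and the threshold is usually smaller.

\begin{prop}
Let $\ell$ be admissible, and let $m'$ be the largest number of pairwise disjoint edges in the Dynkin diagram, counting multiple edges once. There is an action of $U^{\ge0}$ on a central division algebra of degree $d$ in which every $E_i$ is nonzero if and only if $\ell^{m'}\mid d$. The same holds for the image of $U^{\ge0}$ in $u_q(\g)$.
\end{prop}

\begin{proof}
Necessity follows from Proposition \ref{prop:v}(3), Corollary \ref{cor:torus}, and Lemma \ref{lem:borel}. Conversely, by \cite[Theorem 4.3]{EN} the small Borel part acts via \eqref{eq:inner} on the quantum affine space with relations $x_ix_j=q^{(\alpha_i,\alpha_j)}x_jx_i$ for $i<j$. Here $E_i(x_i)\ne0$, and the PI degree is $\ell^{m'}$ by Lemma \ref{lem:borel}. Multiples are obtained as before.
\end{proof}

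\appendix
\section{Weights and skew-symmetric matrices}

For generic $q$ the first lemma is a consequence of positive definiteness. At a root of unity we remove one node at a time, which keeps the exponents bounded independently of the rank.

\begin{lem}\label{lem:weights}
For each $k\in I$ let $\mu_k$ be a weight of the simple $\g$-module of highest weight $\omega_k$. Assume \eqref{eq:H} and $q^{2((\omega_h,\omega_k)-(\mu_h,\mu_k))}=1$ for all $h,k$. Then there is $v\in W$ with $\mu_k=v\omega_k$ for all $k$.
\end{lem}

\begin{proof}
Suppose that all $\omega_k-\mu_k$ lie in the span of $\{\alpha_j\mid j\in J\}$. We use induction on $|J|$, the case $J=\emptyset$ being clear. Each $\mu_k$ is a weight of the simple module of highest weight $\omega_k$ for the Levi subalgebra of $J$. In particular, it lies between $w_J\omega_k$ and $\omega_k$. All assumptions are preserved if we apply one element of $W_J$ to all the $\mu_k$.

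Choose a connected component of $J$ and, in its own numbering, the following node $h$. The last row bounds the coefficient of $\alpha_h$ in $\omega_k-w_J\omega_k$ for all $k$, as one reads off from \cite[Plates I--IX]{Bo}.
\[
\begin{array}{c|ccccccc}
&A&B,C,D&E_6&E_7&E_8&F_4&G_2\\ \hline
h&1&1&1&7&8&4&1\\
\text{bound}&1&2&4&6&12&8&6
\end{array}
\]
This bound is at most $N$. On the chosen component, $\omega_h$ is minuscule or is the highest short root $\theta$. So either $\mu_h\in W_J\omega_h$, or $\mu_h=\omega_h-\theta$ and $(\omega_h,\omega_h)-(\mu_h,\mu_h)=(\theta,\theta)$. The second alternative would give $q_i^4=1$ for some $i$. We may thus assume $\mu_h=\omega_h$.

Let $s$ be the coefficient of $\alpha_h$ in $\omega_k-\mu_k$. The hypothesis now reads $q_h^{2s}=1$, and $0\le s\le N$. Hence $s=0$ for every $k$, and we may replace $J$ by $J\setminus\{h\}$.
\end{proof}

The next argument is standard in the study of conjugacy classes and Bruhat cells, compare \cite{CLT}.

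\begin{lem}\label{lem:wS}
Let $v\in W$ and $S=\{j\mid v^{-1}\alpha_j>0\}$. If $v^{-1}\alpha_j$ is simple for all $j\in S$, then $v=w_Sw_0$.
\end{lem}

\begin{proof}
Let $Q'$ be the span of the simple roots $v^{-1}\alpha_j$, $j\in S$. For $j\in S$ the root $v^{-1}w_S\alpha_j$ is negative. For $j\notin S$ it is congruent modulo $Q'$ to the negative root $v^{-1}\alpha_j\notin Q'$, and so it is negative too. Hence $v^{-1}w_S=w_0$.
\end{proof}

In the rest of the appendix, $\F$ is $\mathbb Q$ or $\F_p$, where $p$ is an odd prime dividing no $d_i$. Let $\rho(w)$ be the rank of $M_w$ over $\F$, which is even. The following formula goes back to \cite[\S3.5]{DKP2}.

\begin{lem}\label{lem:rank}
One has $\rho(w)=|w|-\dim\ker(1+w)$, where the kernel is taken in $Q\otimes\F$.
\end{lem}

\begin{proof}
Let $n=|w|$. For $c\in\F^n$ put $\gamma_a=\sum_{b>a}c_b\beta_b-\sum_{b\le a}c_b\beta_b$. Then $M_wc=0$ if and only if $\langle\gamma_{a-1},\beta_a^\vee\rangle=2c_a$ for all $a$. In that case $\gamma_a=s_{\beta_a}\gamma_{a-1}$, so $\gamma_0$ determines $c$. Since $s_{\beta_n}\cdots s_{\beta_1}=w$, we have $w\gamma_0=\gamma_n=-\gamma_0$.

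Conversely, given $\gamma_0\in\ker(1+w)$, define $\gamma_a=s_{\beta_a}\gamma_{a-1}$ and $c_a=\frac12\langle\gamma_{a-1},\beta_a^\vee\rangle$. Then $2\gamma_0=\gamma_0-\gamma_n=2\sum_b c_b\beta_b$. So the $\gamma_a$ have the form above, and $M_wc=0$.
\end{proof}

\begin{lem}\label{lem:min}
One has $\rho(w^k)\ge2m$ for all $k$, with equality for some $k$ independent of $\F$. Consequently, if $\ell$ is admissible, then $\ell^m$ divides every $\deg M_{w^k}$ and equals one of them.
\end{lem}

\begin{proof}
The second sentence follows from the first by the definition of $\deg M$. For the first we use Lemma \ref{lem:rank}, its consequence $\rho(w)\ge|w|-r$, and the parity of $\rho$.

\emph{Type $A_{n-1}$.} By symmetry let $k\le n/2$. The permutation $w^k$ is a cyclic shift by $k$, of length $k(n-k)$, and has at most $k$ cycles. Since $Q\otimes\F\subset\F^n$,
\begin{equation}\label{eq:typeA}
\rho(w^k)\ge k(n-k-1)\ge n-2.
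\end{equation}
Also $\rho(w^1)\le n-1$. This gives $m=\lfloor(n-1)/2\rfloor$.

\emph{Types $B_r$ and $C_r$.} The element $w^k$ reverses and negates the first $k$ coordinates and fixes the others. Its length is $2k(r-k)+k(k+1)/2$, and $\ker(1+w^k)$ has dimension $\lceil k/2\rceil$. So $\rho(w^k)=2k(r-k)+\lfloor k^2/2\rfloor\ge2r-2$, with equality for $k=1$.

\emph{Type $D_r$, $r\ge4$.} The element $w^1$ has length $2r-2$ and changes two signs, so $\rho(w^1)=2r-4$. For $2\le k\le r-2$ the length is at least $4r-7$, and for the spin nodes it is $r(r-1)/2$. These lengths are at least $3r-5$, which suffices, except for the spin nodes of $D_4$. Those are equivalent to $k=1$ by triality.

\emph{Types $E_6$ and $E_7$.} For a minuscule node, $w^k$ permutes the simple roots and the lowest root by a symmetry of the extended diagram \cite[VI, \S2.3]{Bo}. In type $E_6$ it has length $16$ and order $3$, so $\rho=16$. In type $E_7$ it has length $27$ and is a product of three disjoint transpositions of nodes, so $\rho=24$. For the other nodes the lengths are at least $21$ and $33$, respectively.

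\emph{Types $E_8$, $F_4$, and $G_2$.} If $\omega_k$ is a root, then $w^k$ is the reflection in it, of length $57$, $15$, or $5$, respectively. This gives $\rho=56$, $14$, and $4$. The other lengths are at least $78$ in type $E_8$ and equal to $20$ in type $F_4$.
\end{proof}

\begin{lem}\label{lem:borel}
The skew-symmetric matrix $M$ with entries $(\alpha_i,\alpha_j)$ for $i<j$ has rank $2m'$ over $\F$, for any ordering of $I$. If every simple reflection occurs in $v$, then $\rho(v)\ge2m'$.
\end{lem}

\begin{proof}
A forest has at most one perfect matching. So a principal Pfaffian of $M$ is nonzero exactly when the corresponding subdiagram has a perfect matching. This proves the first claim.

Delete $|v|-r$ letters from a reduced expression of $v$ to obtain a Coxeter element, which after reordering $I$ is $c=s_1\cdots s_r$. Each deletion multiplies by a reflection and so changes $\dim\ker(1+v)$ by at most one. Hence $\rho(v)\ge\operatorname{rank}(1+c)$ by Lemma \ref{lem:rank}. Let $L$ be the upper triangular matrix with diagonal entries $d_i$ and entries $(\alpha_i,\alpha_j)$ for $i<j$. In the basis of simple roots $c=-L^{-1}L^{\mathsf T}$, so $1+c=L^{-1}M$ has rank $2m'$.
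\end{proof}

\end{document}
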